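\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bo}{{\mathbf 0}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\Pf}{\emph{Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Continuity and rigidity for isoparametric submanifolds]
{A short proof of continuity and rigidity for isoparametric
submanifolds in Hilbert space}
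\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodski and Heintze showed that the canonical homogeneous
structure $\Gamma$ of an irreducible isoparametric submanifold of rank at
least two in Hilbert space is continuous, and that such a submanifold is
determined by its second fundamental form and the covariant derivative of
that form at one point. We give a short proof of both theorems, including
the uniform estimate for $\Gamma$. The proof treats all affine Weyl groups
at once and uses neither root systems nor a classification. Its main step is
to express $\Gamma_X$, on the one subspace where its boundedness is in doubt,
by commutators of operators that are known to be bounded there.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{HL} Heintze and Liu proved that irreducible isoparametric
submanifolds of rank at least two in an infinite dimensional Hilbert space are
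homogeneous. The isometries they construct come in one-parameter groups, but
the construction gives differentiability of these groups only on a dense
subspace. Gorodski and Heintze~\cite{GH} showed that the groups are generated
by everywhere defined Killing fields, a point that is relevant
to~\cite{Ch}, and deduced a rigidity theorem. The purpose of this note is to
give a short proof of their two results.

The idea can be seen in the action of $SO(3)$ on traceless symmetric
$3\times3$ matrices, whose principal orbits are isoparametric of rank two.
There are three curvature circles through a diagonal point of such an orbit.
They are traced out by the rotations about the three axes, and each of the
three infinitesimal rotations is the commutator of the other two. Now if
$D=[D',D'']$ with $D'$, $D''$ skew-symmetric, then
\begin{equation}\label{idea}
\inn{DU}{U'}=\inn{D'U}{D''U'}-\inn{D''U}{D'U'}.
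\end{equation}
On the right hand side no operator is applied twice. In infinite dimensions,
such a formula therefore bounds the bilinear form of $D$ on any subspace on
which $D'$ and $D''$ are bounded, whatever these two operators do elsewhere.

We now state the results (the notation is explained in section~\ref{prelim}).
Let $M$ be a connected, complete, full, irreducible isoparametric submanifold
of rank at least $2$ in an infinite dimensional separable Hilbert space $V$,
with second fundamental form $\alpha$, and let $x\in M$. The algebraic sum
$\D$ of the common eigenspaces $E_\bi$ of the shape operators is dense
in $T_xM$. For $X\in E_\bi$ with curvature normal $v_\bi\neq0$, let $F_X^t$
be the one-parameter group of~\cite{HL}. The \emph{homogeneous structure}
of~\cite{GH} is given by
\[ \Gamma_XY=\Big(\frac{d}{dt}\Big|_{t=0}(F_X^t)_*Y\Big)^{\!\top},
\qquad Y\in\D, \]
where $\top$ denotes the component in $T_xM$.

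\medskip

\noindent\textbf{Theorem A} (\cite{GH})\textbf{.}
\textit{There is a constant $C$ such that
\[ \|\Gamma_XY\|\leq C\,\|v_\bi\|\,\|X\|\,\|Y\| \]
for all $\bi\neq\bo$, $X\in E_\bi$ and $Y\in\D$. Furthermore, $\Gamma$
extends to a continuous bilinear map $E_\bo^\perp\times T_xM\to T_xM$, and
each $F_X^t$ is a smooth curve in the Banach-Lie group of isometries of $V$.}

\medskip

\noindent\textbf{Theorem B} (\cite{GH})\textbf{.}
\textit{Let $\tilde M\subset V$ satisfy the same assumptions as $M$. If at
some point $x\in M\cap\tilde M$ we have $T_xM=T_x\tilde M$,
$\alpha_x=\tilde\alpha_x$ and $(\nabla\alpha)_x=(\nabla\tilde\alpha)_x$,
then $M=\tilde M$.}

\medskip

The proof of Theorem~A runs as follows. For $X\in E_\bi$, the operator
$\Gamma_X$ is bounded on $E_\bo$ because $E_\bo$ is closed. It is bounded on
the sum of the $E_\bj$ with $v_\bj\notin\R v_\bi$ because, up to isometries
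of $M$, there are only finitely many pairs of intersecting focal hyperplanes.
The difficulty lies in the sum $\mathcal P_\bi$ of the $E_\bj$ with
$0\neq v_\bj\in\R v_\bi$. Here the Gauss equation shows that $\Gamma_X$ is
essentially a sum of commutators $[\Gamma_Y,\Gamma_Z]$ in which the curvature
normals of $Y$ and $Z$ are not parallel to $v_\bi$. These $\Gamma_Y$,
$\Gamma_Z$ are already known to be bounded on $\mathcal P_\bi$, and
\eqref{idea} finishes the proof. The same commutator formula shows that
$\Gamma$ is determined by $\alpha_x$ and $(\nabla\alpha)_x$, which leads to
Theorem~B.

In~\cite{GH} the subspace $\mathcal P_\bi$ is handled by finding out which
components of $\Gamma_{E_\bi}E_\bj$ can be nonzero for parallel $v_\bi$,
$v_\bj$ (Theorems~C, D and~E there). This involves affine root systems and
their classification, bracket relations in symmetric spaces, a reduction to
rank two and a discussion of cases. The estimate then comes from an almost
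orthogonality argument. Koike~\cite{Ko} adapted that approach to
anti-K\"ahler isoparametric submanifolds, and a construction of the affine
root system without Dadok's theorem was recently given in~\cite{GH2}. Related
rigidity questions are studied in~\cite{We}. Theorems~C, D and~E of~\cite{GH}
have an interest of their own, and we neither use nor reprove them.

Several ingredients below are due to~\cite{GH}: the identities of
Lemmas~\ref{codazzi} and~\ref{gauss}, the first spanning statement of
Lemma~\ref{span}, the rescaling of $\Gamma$ under parallel displacement, the
splitting of $\D$ into three parts, and the concluding steps in the proofs of
both theorems. The Gauss identity and the spanning statement are also combined
there, in order to show that certain components of $\Gamma$ vanish. What is
new is their use as a direct estimate (Proposition~\ref{bounded}), together
with the short arguments of sections~\ref{sec:gauss} and~\ref{sec:trans},
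which replace the appeals to finite dimensional slices and their
classification. We prove everything we need apart from the results of Terng
and of Heintze and Liu recalled in the next section.

\section{Preliminaries}\label{prelim}

We collect the standard facts to be used (see~\cite{Te,PT}). A submanifold
$M\subset V$ of finite codimension is \emph{isoparametric} if the endpoint map
is proper and Fredholm on normal disk bundles of finite radius, the normal
bundle is globally flat, and the shape operators of a parallel normal field at
any two points are conjugate. Properness implies that $M$ is closed in $V$.
If $M$ is full, its \emph{rank} is its codimension. \emph{From now on $M$
satisfies the assumptions of the introduction, and $x\in M$ is fixed.} We
identify $\xi\in\nu_xM$ with its parallel extension, and write $g_*$ for the
linear part of an isometry $g$ of $V$.

The space $T_xM$ is the closure of an algebraic orthogonal sum
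$\D=\sum_{\bi\in\I}E_\bi$ of closed subspaces such that
$A_\xi=\inn{\xi}{v_\bi}\,\mathrm{id}$ on $E_\bi$. The \emph{curvature
normals} $v_\bi\in\nu_xM$ are pairwise different. We put $v_\bo=0$ and
$\I^*=\I\setminus\{\bo\}$. Each $E_\bi$ extends to a distribution on $M$, whose
leaf through $x$ is denoted by $S_\bi(x)$. We have $S_\bo(x)=x+E_\bo$. For
$\bi\in\I^*$, the \emph{curvature sphere} $S_\bi(x)$ is a finite dimensional
round sphere spanning $x+E_\bi+\R v_\bi$. The Codazzi equation says that
$\nabla\alpha$ is symmetric in its three arguments, and the Gauss equation is
\begin{equation}\label{R}
\inn{R(Y,Z)U}{U'}=\inn{\alpha(Y,U')}{\alpha(Z,U)}
-\inn{\alpha(Y,U)}{\alpha(Z,U')}.
\end{equation}
Here $\alpha(Y,Z)=\inn YZv_\bj$ for $Y\in E_\bj$.

For $\bi\in\I^*$, the \emph{focal hyperplane}
$H_\bi=\{x+\xi\;|\;\inn\xi{v_\bi}=1\}$ of $x+\nu_xM$ has distance
$1/\|v_\bi\|$ from $x$. The reflections in the $H_\bi$ generate an affine Weyl
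group $W$, which is irreducible by~\cite{HL2}. The $H_\bi$ form a finite
number $N$ of families of parallel equidistant hyperplanes. We need the
following facts.
\begin{enumerate}
\item[(W1)] We have $\sum\|v_\bi\|^2<\infty$, and an affine line in
$\nu_xM\setminus\{0\}$ contains at most $N$ curvature normals.
\item[(W2)] For each $\bi\in\I^*$ some $v_\bj$ is neither parallel nor
orthogonal to $v_\bi$. (Otherwise the linear part of $W$ would preserve the
proper subspace $\R v_\bi$.)
\item[(W3)] The orbit $Wx$ lies in $M$. At $y=x+\xi\in Wx$ we have
$T_yM=T_xM$, and the shape operator in the direction $\eta$ is
$A_\eta(\mathrm{id}-A_\xi)^{-1}$. Hence the eigenspaces at $y$ are again the
subspaces $E_\bi$, and the focal hyperplane belonging to the subspace $E_\bi$
is again $H_\bi$.
\end{enumerate}

The next theorem consists of Theorems~A and~B of~\cite{HL} and the
construction of \S\S1 and~4 of that paper, on which the definition of $\Gamma$
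rests (see also the summary in~\cite[\S2]{GH}).

\begin{thm}[Heintze-Liu]\label{HL}
The isometries of $V$ that preserve $M$ act transitively on $M$. The set $Q_x$
of points that can be joined to $x$ by a finite chain of curvature spheres is
dense in $M$. For $\bi\in\I^*$ and $X\in E_\bi$ there is a one-parameter group
$F_X^t$ of isometries of $V$ preserving $M$ such that:
\begin{enumerate}
\item[(a)] $F_X^t$ preserves $S_\bi(x)$ and acts smoothly on it. The curves
$\gamma_X(t)=F_X^t(x)$ are the geodesics through $x$ of a normal homogeneous
metric on $S_\bi(x)$, with $\gamma_X'(0)=X$. In particular they cover
$S_\bi(x)$.
\item[(b)] For $\bj\in\I\setminus\{\bi\}$, the map $(t,y)\mapsto F_X^t(y)$ is
smooth on $\R\times S_\bj(x)$, and its $t$-curves are orthogonal to the
distribution $E_\bj$.
\item[(c)] For $\xi\in\nu_xM$, the normal field $(F_X^t)_*\xi$ is parallel
along $\gamma_X$.
\end{enumerate}
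\end{thm}

\section{The homogeneous structure and the Codazzi equation}\label{sec:codazzi}

We first isolate the properties of $F_X^t$ that enter the computations.

\begin{defn}
Let $\bi\in\I^*$ and $X\in E_\bi$. A one-parameter group $F^t$ of isometries
of $V$ is \emph{adapted to $X$} if
\begin{enumerate}
\item[(A1)] it preserves $M$ and each parallel normal field;
\item[(A2)] $F^t(x)$ is a smooth curve with initial velocity $X$, and $F^t_*Y$
is a smooth curve for each $Y\in\D$;
\item[(A3)] its \emph{generator}
$Y\mapsto(\frac d{dt}|_{t=0}F^t_*Y)^\top$, defined on $\D$, maps $E_\bj$ into
$E_\bj^\perp$ for each $\bj\neq\bi$.
\end{enumerate}
\end{defn}

\begin{lem}\label{adapted}
$F_X^t$ is adapted to $X\in E_\bi$, and $\Gamma_XE_\bi\subset E_\bi$.
\end{lem}

\Pf The image under $F_X^t$ of a parallel normal field $\xi$ is parallel. It
agrees with $\xi$ at $\gamma_X(t)$ by~(c), hence everywhere. Condition (A2)
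follows from (a) and~(b). By~(a), $(F_X^t)_*$ preserves $E_\bi+\R v_\bi$,
which gives the last assertion. For (A3), let $\bj\neq\bi$, let $Y\in E_\bj$,
and let $Z$ be a tangent field of $S_\bj(x)$. By~(b), the field
$K(y)=\frac d{dt}|_{t=0}F_X^t(y)$ on $S_\bj(x)$ satisfies $\inn KZ=0$.
Differentiating in the direction $Y$ gives
$\inn{\Gamma_XY}{Z}=-\inn X{dZ(Y)}$. This is zero since
$dZ(Y)\in E_\bj+\R v_\bj$. \EPf

In Lemmas~\ref{codazzi} and~\ref{gauss}, the symbol $\Gamma_X$ may stand for
the generator of any group adapted to $X$. Such a generator is skew-symmetric
on $\D$ because $F^t_*$ is orthogonal.

\begin{lem}\label{codazzi}
Let $X\in E_\bi$, $Y\in E_\bj$, $Z\in E_\bk$, where $\bi\in\I^*$ and
$\bj,\bk\in\I$. Then
\begin{equation}\label{first}
\nabla\alpha(X,Y,Z)=\inn{\Gamma_XY}Z\,(v_\bj-v_\bk).
\end{equation}
If $\bj\neq\bo,\bi$ and $\inn{\Gamma_XY}Z\neq0$, then $v_\bi$, $v_\bj$,
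$v_\bk$ are pairwise different and collinear.
\end{lem}

\Pf Fix a parallel normal field $\xi$, and put $A=A_\xi$ and
$a_\bj=\inn\xi{v_\bj}$. By (A1), $AF^t_*Y=a_\bj F^t_*Y$. The covariant
derivative of this equation at $t=0$ is
\begin{equation}\label{nablaA}
(\nabla_XA)Y=(a_\bj-A)\Gamma_XY.
\end{equation}
The inner product with $Z$ gives~\eqref{first}, since $\xi$ is arbitrary.
Under the additional assumptions we have $\bk\neq\bj$ by (A3), so the Codazzi
equation yields
\[ 0\neq\inn{\Gamma_XY}Z(v_\bj-v_\bk)=\inn{\Gamma_YX}Z(v_\bi-v_\bk). \]
This proves the second assertion. \EPf

We call $(\bi,\bj,\bk)$ a \emph{transversal triple} if $v_\bi$, $v_\bj$,
$v_\bk$ are three different points of an affine line that does not contain
$0$. Thus, if $v_\bi$ and $v_\bj$ are linearly independent, then
$\Gamma_{E_\bi}E_\bj$ lies in the sum of the finitely many $E_\bk$ for which
$(\bi,\bj,\bk)$ is transversal.

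\section{The Gauss equation and the determination of $\Gamma$ by
$\nabla\alpha$}\label{sec:gauss}

For $Y\in E_\bj$ and $Z\in E_\bk$ with $\bj,\bk\in\I^*$ we put
\[ \{Y,Z\}=\Gamma_YZ-\Gamma_ZY. \]
The next identity is the substitute for~\eqref{idea}.

\begin{lem}\label{gauss}
For $Y$, $Z$ as above, $U\in E_\bmm$ and $U'\in E_\bn$,
\begin{multline*}
\nabla\alpha(\{Y,Z\},U,U')\\
=\big(\inn{\Gamma_YU}{\Gamma_ZU'}-\inn{\Gamma_ZU}{\Gamma_YU'}
-\inn{R(Y,Z)U}{U'}\big)(v_\bmm-v_\bn).
\end{multline*}
\end{lem}

\Pf We keep the notation of the previous proof. The group $F^t$ adapted to $Y$
preserves $\nabla A$, so $\inn{(\nabla_{F^t_*Z}A)F^t_*U}{F^t_*U'}$ is constant.
Differentiate at $t=0$, and use the symmetry of $\nabla_ZA$
and~\eqref{nablaA}, to get
\begin{align*}
-\inn{(\nabla^2_{Y,Z}A)U}{U'}={}&\inn{(\nabla_{\Gamma_YZ}A)U}{U'}
+\inn{\Gamma_YU}{(a_\bn-A)\Gamma_ZU'}\\
&+\inn{(a_\bmm-A)\Gamma_ZU}{\Gamma_YU'}.
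\end{align*}
Now interchange $Y$ and $Z$ and subtract. By the Ricci identity
$\nabla^2_{Y,Z}A-\nabla^2_{Z,Y}A=[R(Y,Z),A]$, the left hand side becomes
$(a_\bn-a_\bmm)\inn{R(Y,Z)U}{U'}$. On the right hand side the terms containing
the undifferentiated $A$ cancel, leaving
\[ \inn{(\nabla_{\{Y,Z\}}A)U}{U'}+(a_\bn-a_\bmm)
\big(\inn{\Gamma_YU}{\Gamma_ZU'}-\inn{\Gamma_ZU}{\Gamma_YU'}\big). \]
As $\xi$ is arbitrary, the lemma follows. \EPf

\begin{lem}\label{span}
Let $\bi\in\I^*$. Let $(\bi,\bj,\bk)$ run over the transversal triples, and
let $Y\in E_\bj$, $Z\in E_\bk$. Then the $E_\bi$-components of the vectors
$\Gamma_YZ$ span $E_\bi$, and so do the $E_\bi$-components of the vectors
$\{Y,Z\}$.
\end{lem}

\Pf Suppose $X\in E_\bi$ is orthogonal to all the $\Gamma_YZ$, or to all the
$\{Y,Z\}$. By~\eqref{first} and the Codazzi equation,
\[ \inn{\Gamma_YZ}X(v_\bk-v_\bi)=\nabla\alpha(X,Y,Z)
=\inn{\Gamma_ZY}X(v_\bj-v_\bi). \]
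Since $v_\bj\neq v_\bk$, in either case $\nabla\alpha(X,Y,Z)=0$ for all $Y$,
$Z$ in question.

Choose $\bj$ as in (W2) and a unit vector $Y\in E_\bj$. By
Lemma~\ref{codazzi}, the components of $\Gamma_XY$ and $\Gamma_YX$ lie in
spaces $E_\bk$ with $(\bi,\bj,\bk)$ transversal, and they vanish
by~\eqref{first}. Thus $\Gamma_XY=\Gamma_YX=0$. Moreover $\Gamma_XX\in E_\bi$
is orthogonal to $\Gamma_YY\in E_\bj$. Hence Lemma~\ref{gauss}, with
$(X,Y,Y,X)$ in place of $(Y,Z,U,U')$, reduces to
\[ 0=\inn{R(X,Y)Y}X=\inn{v_\bi}{v_\bj}\,\|X\|^2, \]
and $X=0$. \EPf

\begin{prop}\label{unique}
Every group adapted to $X\in E_\bi$ has the same generator as $F_X^t$. This
generator depends linearly on $X$, and it is determined by $X$, $\alpha_x$ and
$(\nabla\alpha)_x$.
\end{prop}

\Pf Let $\Gamma_X$ be the generator of any group adapted to $X$. Call a
quantity \emph{known} if it can be computed from $X$, $\alpha_x$ and
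$(\nabla\alpha)_x$ and is linear in $X$. By~\eqref{first} and (A3), all
components of $\Gamma_XU$, $U\in E_\bmm$, are known, except perhaps the
$E_\bi$-component when $\bmm=\bi$. In particular $\alpha_x$ and
$(\nabla\alpha)_x$ determine $\Gamma$ on any pair of vectors from different
eigenspaces.

Let $U\in E_\bi$, $Y\in E_\bj$, $Z\in E_\bk$ with $(\bi,\bj,\bk)$ transversal.
Then $\inn{R(X,Y)U}Z=0$ by~\eqref{R}, and Lemma~\ref{gauss} gives
\[ \inn{\Gamma_XU}{\Gamma_YZ}(v_\bi-v_\bk)=
\nabla\alpha(\{X,Y\},U,Z)+\inn{\Gamma_YU}{\Gamma_XZ}(v_\bi-v_\bk). \]
On the right hand side $\Gamma$ is only applied to pairs from different
eigenspaces, so this side is known. Hence the inner products of $\Gamma_XU$
with the $E_\bi$-components of the $\Gamma_YZ$ are known. By Lemma~\ref{span},
so is the $E_\bi$-component of $\Gamma_XU$. \EPf

\section{$\Gamma$ in transversal directions}\label{sec:trans}

Let $\mathcal G$ be the set of isometries $g$ of $V$ with $gM=M$ and
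$g^{-1}x\in Wx$. By (W3), each $g\in\mathcal G$ satisfies $g_*T_xM=T_xM$ and
induces a permutation $\bi\mapsto g\bi$ of $\I$, fixing $\bo$, with
$g_*E_\bi=E_{g\bi}$ and $gH_\bi=H_{g\bi}$.

\begin{lem}\label{move}
\begin{enumerate}
\item[(i)] For $g\in\mathcal G$, $\bi\in\I^*$, $X\in E_\bi$ and $Y\in\D$,
\[ \frac{\|\Gamma_XY\|}{\|v_\bi\|}
=\frac{\|\Gamma_{g_*X}\,g_*Y\|}{\|v_{g\bi}\|}. \]
\item[(ii)] There is a finite set $\mathbf J\subset\I^*$ with the following
property. For each $p\in x+\nu_xM$ there exists $g\in\mathcal G$ such that
$g\bi\in\mathbf J$ whenever $p\in H_\bi$.
\end{enumerate}
\end{lem}

\Pf (i) Write $y=g^{-1}x=x+\xi$. The curve
$F_X^t(y)=\gamma_X(t)+\xi(\gamma_X(t))$ has initial velocity $\lambda X$, where
$\lambda=1-\inn\xi{v_\bi}$. Therefore the group $gF_X^tg^{-1}$ is adapted to
$\lambda g_*X\in E_{g\bi}$, with generator $g_*\Gamma_Xg_*^{-1}$.
Proposition~\ref{unique} gives $g_*\Gamma_Xg_*^{-1}=\lambda\Gamma_{g_*X}$.
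Finally,
\[ |\lambda|=\|v_\bi\|\operatorname{dist}(y,H_\bi)
=\|v_\bi\|\operatorname{dist}(x,H_{g\bi})=\|v_\bi\|/\|v_{g\bi}\|. \]

(ii) Let $r$ be the diameter of an alcove of $W$, and let $\mathbf J$ be the
finite set of all $\bi$ with $\operatorname{dist}(x,H_\bi)\leq r$. Choose
$y\in Wx$ with $\|y-p\|\leq r$ and, by homogeneity, $g\in\mathcal G$ with
$gy=x$. \EPf

For $\bi\in\I^*$ we split $\D$ orthogonally as
$E_\bo\oplus\mathcal P_\bi\oplus\mathcal T_\bi$, where
\[ \mathcal P_\bi=\sum_{0\neq v_\bj\in\R v_\bi}E_\bj
\qquad\mbox{and}\qquad
\mathcal T_\bi=\sum_{v_\bj\notin\R v_\bi}E_\bj \]
are algebraic sums.

\begin{prop}\label{transversal}
For $X\in E_\bi$, the operator $\Gamma_X$ is bounded on $\mathcal T_\bi$.
\end{prop}

\Pf Let $Y\in E_\bj\subset\mathcal T_\bi$. The hyperplanes $H_\bi$ and $H_\bj$
meet, so some $g\in\mathcal G$ moves both $\bi$ and $\bj$ into $\mathbf J$. As
$\Gamma$ is bilinear on each of the finitely many finite dimensional spaces
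$E_\bmm\times E_\bn$ with $\bmm,\bn\in\mathbf J$, Lemma~\ref{move}(i) gives
$\|\Gamma_XY\|\leq c\,\|Y\|$ with $c$ independent of $\bj$.

Now group the summands $E_\bj$ of $\mathcal T_\bi$ according to the line
through $v_\bi$ and $v_\bj$. This decomposes $\mathcal T_\bi$ into mutually
orthogonal subspaces. Each of them is $\Gamma_X$-invariant by
Lemma~\ref{codazzi}, and is a sum of at most $N$ eigenspaces by (W1). Hence
$\Gamma_X$ has norm at most $c\sqrt N$ on each of them, and so on
$\mathcal T_\bi$. \EPf

\section{Continuity of $\Gamma$ and rigidity}

We come to the main step.

\begin{prop}\label{bounded}
For $\bi\in\I^*$ and $X\in E_\bi$, the operator $\Gamma_X$ is bounded on $\D$.
\end{prop}

\Pf We must bound the skew-symmetric form $b(U,U')=\inn{\Gamma_XU}{U'}$ on
$\D$. On the Hilbert space $E_\bo$, the operator $\Gamma_X$ is a pointwise
limit of bounded difference quotients, so it is bounded by the
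Banach-Steinhaus theorem. It is bounded on $\mathcal T_\bi$ by
Proposition~\ref{transversal}. By skew-symmetry, it remains to bound $b$ on
$\mathcal P_\bi\times\mathcal P_\bi$.

By linearity in $X$ and Lemma~\ref{span}, we may assume that $X$ is the
$E_\bi$-component of $\{Y,Z\}$, where $Y\in E_\bj$, $Z\in E_\bk$ and
$(\bi,\bj,\bk)$ is transversal. Since
$\mathcal P_\bi\subset\mathcal T_\bj\cap\mathcal T_\bk$,
Proposition~\ref{transversal} shows that the form
\[ b'(U,U')=\inn{\Gamma_YU}{\Gamma_ZU'}-\inn{\Gamma_ZU}{\Gamma_YU'} \]
is bounded on $\mathcal P_\bi\times\mathcal P_\bi$.

Let $U\in E_\bmm$ and $U'\in E_\bn$ lie in $\mathcal P_\bi$, with
$\bmm\neq\bn$. The vector $\{Y,Z\}-X$ is a finite sum of vectors in spaces
$E_\bl$, $\bl\neq\bi$, with $v_\bl$ on the line through $v_\bj$ and $v_\bk$.
That line meets $\R v_\bi$ only in $v_\bi$, so such a $v_\bl$ is not collinear
with $v_\bmm$ and $v_\bn$. By Lemma~\ref{codazzi},
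\[ \nabla\alpha(\{Y,Z\},U,U')=\nabla\alpha(X,U,U')=b(U,U')(v_\bmm-v_\bn). \]
Also $\inn{R(Y,Z)U}{U'}=0$ by~\eqref{R}. So Lemma~\ref{gauss} says that
$b(U,U')=b'(U,U')$.

Thus $b-b'$ is block diagonal with respect to the orthogonal decomposition of
$\mathcal P_\bi$ into the $E_\bmm$. Its blocks are uniformly bounded, because
$b'$ is bounded, $b$ vanishes on $E_\bmm\times E_\bmm$ for $\bmm\neq\bi$
by (A3), and $E_\bi$ is finite dimensional. Hence $b-b'$ is bounded, and so
is $b$. \EPf

\emph{Proof of Theorem~A}. By Proposition~\ref{bounded} and the linearity of
$X\mapsto\Gamma_X$ on the finite dimensional space $E_\bi$, there is a smallest
constant $C_\bi$ with $\|\Gamma_X\|\leq C_\bi\|v_\bi\|\,\|X\|$ for all
$X\in E_\bi$. By Lemma~\ref{move}, each $C_\bi$ equals some $C_\bj$ with
$\bj\in\mathbf J$. This proves the estimate, with
$C=\max_{\bj\in\mathbf J}C_\bj$. For a finite sum $X=\sum X_\bi$ with
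$X_\bi\in E_\bi$, $\bi\in\I^*$, the operator $\Gamma_X=\sum\Gamma_{X_\bi}$
satisfies
\[ \|\Gamma_X\|\leq C\sum\|v_\bi\|\,\|X_\bi\|
\leq C\Big(\sum_{\bi\in\I^*}\|v_\bi\|^2\Big)^{1/2}\|X\|. \]
In view of (W1), $\Gamma$ extends continuously to $E_\bo^\perp\times T_xM$.

Finally let $X\in E_\bi$. On the dense subspace $\D\oplus\nu_xM$ of $V$, the
derivative $D_X$ of $(F_X^t)_*$ at $t=0$ is given by
\begin{equation}\label{DX}
D_XY=\Gamma_XY+\alpha(X,Y),\qquad D_X\xi=-A_\xi X
\qquad(Y\in\D,\ \xi\in\nu_xM).
\end{equation}
So $D_X$ extends to a bounded operator on $V$. The orthogonal group
$(F_X^t)_*$ is strongly continuous on a dense subspace, hence on $V$, and the
equation
\[ (F_X^t)_*z=z+\int_0^t(F_X^s)_*D_Xz\,ds \]
extends from $\D\oplus\nu_xM$ to all $z\in V$. It follows that
$(F_X^t)_*e^{-tD_X}z$ has derivative zero, that is, $(F_X^t)_*=e^{tD_X}$.
Since $\gamma_X'(t)=(F_X^t)_*X$, we obtain
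\begin{equation}\label{flow}
F_X^t(z)=x+\int_0^te^{sD_X}X\,ds+e^{tD_X}(z-x).
\end{equation}
This is a smooth curve in the isometry group of $V$, namely the flow of the
Killing field $z\mapsto X+D_X(z-x)$. \EPf

\emph{Proof of Theorem~B}. Since $\alpha_x=\tilde\alpha_x$, the two
submanifolds have the same eigenspaces, curvature normals and curvature spheres
at $x$. By Proposition~\ref{unique} they have the same $\Gamma$ at $x$, and
by~\eqref{DX} and~\eqref{flow} the same groups $F_X^t$. These isometries
therefore preserve both $M$ and $\tilde M$. By Theorem~\ref{HL}(a), they carry
$x$ to every point of every curvature sphere through $x$, so the hypothesis of
the theorem holds at all those points as well. By induction, the set $Q_x$ is
the same for $M$ and for $\tilde M$. It is dense in both, and both are closed
in $V$. Hence $M=\tilde M$. \EPf

\begin{rem}
As in~\cite{GH}, the argument also proves Theorem~B for finite dimensional
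homogeneous, full, irreducible isoparametric submanifolds of rank at least
two. In that case the groups $F_X^t$ exist by~\cite[Lemma~4.2]{HL}, and $Q_x=M$
by~\cite[Lemma~3.1]{HOT}. The proof of Proposition~\ref{unique} uses no
property of $W$ other than (W2), and~\eqref{flow} is automatic.
\end{rem}

\end{document}
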